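\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\mH}{\mathcal{H}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\tL}{\tilde{\Lambda}}
\newcommand{\tr}{\tilde{r}}
\newcommand{\ux}{\underline{\xi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\title{Wedge Local Fields with Arbitrary Braid Group Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Plaschke's construction of wedge-local Anyons in $d=2+1$ is extended from exchange phases to the braiding of an \emph{arbitrary} unitary braided tensor category. The fields act on the plektonic Hilbert space of Mund and Schrader, for any masses and spins of charged particles that obey the spin-statistics relation. They are Poincar\'e and PCT covariant, create only one-particle states from the vacuum, and have the Reeh-Schlieder property for wedges.

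We also determine the algebras of smaller regions. If every species braids non-trivially with some species, then only multiples of the identity are localized in two wedges that are not translates of each other. The spacelike cone algebras of Plaschke's models are trivial as well.
\end{abstract}

\tableofcontents

\section{Introduction}
In \cite{Pl} Plaschke constructed fields on three-dimensional Minkowski space which are localized in wedges, create only one-particle states from the vacuum and commute up to a phase $e^{2\pi i\lambda}$, for every real $\lambda$ (see also \cite{PlT}). He obtained them by applying the multiplicative deformations of \cite{GL,L12} to a charged Bose field. Such ``polarization-free generators'', if temperate in the sense of \cite{BBS}, cannot have a non-real statistics phase when the vacuum is cyclic for spacelike cones \cite{M98,BM}. Three of the questions left open in \cite{Pl} concern us here. Can the phase be replaced by a non-Abelian representation of the braid group? What do the algebras of regions smaller than a wedge contain? Can particles and anti-particles be given different deformation functions, as in two dimensions?

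We answer all three. The main result, Proposition \ref{main}, realizes every unitary braided tensor category by wedge-local polarization-free generators, including for instance the Fibonacci, Ising and $SU(N)_k$ categories. The fields act on the multi-particle spaces of Mund and Schrader \cite{MS}, which are the spaces of scattering states of Plektons \cite{FGR}. To our knowledge, fields of this kind were previously known only for Abelian statistics. Propositions \ref{nogo} and \ref{nogoab} show that the algebras of smaller regions are trivial, in our models and in Plaschke's respectively. The theorem of Bros and Mund \cite{BM} gives only that they fail to be cyclic. For bounded regions in bosonic warped convolution models, triviality was noted in \cite{BS}.

One can define a Fock space for braided particles by ordering them along a coordinate \cite{LM,GM,DKLP}. Relative locality of opposite wedges follows from crossing symmetry and a contour shift \cite{L03,GL,LS}. Our main observation is that these two mechanisms become compatible with each other, and with rotations, if the particles are ordered by \emph{the sign of their charge times their velocity along the edge of the wedge}. This quantity is invariant under the boosts of the wedge and under crossing, and it changes sign under the rotation by $\pi$.

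Throughout, $\mC$ is a strict $C^*$-tensor category with simple unit $\one$, direct sums, subobjects, conjugates and a unitary braiding $\eps_{X,Y}:X\otimes Y\to Y\otimes X$. The monodromy is $M_{X,Y}=\eps_{Y,X}\eps_{X,Y}$. We use the following standard facts \cite{LR,Mu}. The statistics phase is a natural unitary $\omega_X:X\to X$ with
\begin{equation}\label{twist}
\omega_{X\otimes Y}=M_{X,Y}(\omega_X\otimes\omega_Y).
\end{equation}
For simple $X$ it is a number, and $\omega_{\bar X}=\omega_X$. The standard trace gives $\Hom(Z,X)$ the scalar product $\Tr(v^*w)$. Conjugation $v\mapsto\bar v\in\Hom(\bar Z,\bar X)$ is antiunitary, preserves compositions, reverses tensor products and satisfies $\overline{\eps_{X,Y}}=\eps_{\bar X,\bar Y}^{-1}$.

The particle content is a finite or countable set of species $\mu$ with an involution $\mu\mapsto\bar\mu$. Each species has a simple object $X_\mu$, a mass $m_\mu>0$ and a spin $s_\mu\in\RR$, such that $X_{\bar\mu}$ is conjugate to $X_\mu$ and
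\begin{equation}\label{spinstat}
m_{\bar\mu}=m_\mu,\qquad s_{\bar\mu}=s_\mu,\qquad e^{2\pi i s_\mu}=\omega_\mu .
\end{equation}
In subscripts we write $\mu$ for $X_\mu$. The relations \eqref{spinstat} are those known from theories localized in cones \cite{M09}. As in \cite{Pl} the fields are charged, that is $\bar\mu\neq\mu$. This does not restrict the objects $X_\mu$, and the case $\bar\mu=\mu$ is treated in Section \ref{sec:real}. We fix standard solutions $\gamma_\mu:X_\mu\otimes X_{\bar\mu}\to\one$ of the conjugate equations, so that
\begin{equation}\label{gamma}
(\gamma_\mu\otimes1)(1\otimes\gamma_{\bar\mu}^*)=1_\mu,\qquad
\gamma_{\bar\mu}\,\eps_{\mu,\bar\mu}=\omega_\mu^{-1}\gamma_\mu,\qquad \overline{\gamma_\mu}=\gamma_\mu,
\end{equation}
and $d_\mu=\gamma_\mu\gamma_\mu^*\geq1$ is the statistical dimension.

The standard wedge is $W_0=\{x:x_1>|x_0|\}$. The letters $W,V$ denote its Lorentz transforms, and $W'=-W$. Elements of the universal covering of the Lorentz group are written $\tL$, the rotations $\tr(t)$ and the boosts preserving $W_0$ $\Lambda_1(t)$. A path of wedges $\tW=\tL\tW_0$ can be identified with the coset $\tL\Lambda_1(\RR)$. The paths over $W'$ are then $\tW'=\tL\,\tr(-(2N+1)\pi)\tW_0$, and $N=N(\tW,\tW')\in\mathbb Z$ is the relative winding number.

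\section{Plektons on Three-Dimensional Minkowski Space}
\subsection{The Hilbert Space}
We identify the velocity hyperboloid with $\CC$ by
\[
z=\theta+ik\ \longmapsto\ u(z)=\big(\sqrt{1+k^2}\cosh\theta,\ \sqrt{1+k^2}\sinh\theta,\ k\big).
\]
The invariant measure is $d\theta\,dk$, and $\Lambda_1(t)z=z+t$, $r(\pi)z=-z$. A particle is a pair $\xi=(z,\mu)$, with momentum $p(\xi)=m_\mu u(z)$, spin $s_\xi=s_\mu$ and charge $X_\xi=X_\mu$. The particles of species $\mu$ form the set $\Xi_\mu$. Choose signs $q_\mu=\pm1$ with $q_{\bar\mu}=-q_\mu$ and put
\begin{equation}
\kappa(\xi):=q_\mu k,\qquad -\xi:=(-z,\mu),\qquad \bar\xi:=(\bar z,\bar\mu).
\end{equation}
Then $\kappa$ does not depend on $\theta$, and
\begin{equation}\label{kappa}
\kappa(\bar\xi)=\kappa(\xi),\qquad \kappa(-\xi)=-\kappa(\xi).
\end{equation}

A configuration $\ux=\{\xi_1,\dots,\xi_n\}$ is \emph{generic} if $|k_1|,\dots,|k_n|$ are distinct and non-zero. This holds almost everywhere for the measure $d\ux=d\xi_1\cdots d\xi_n/n!$, which includes the sum over species. Let $X_{\ux}$ be the tensor product of the charges in the order of increasing $\kappa$. For an object $Z$, let $\mH_n(Z)$ be the Hilbert space of square integrable functions
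\[
\ux\mapsto\Psi(\ux)\in\Hom(Z,X_{\ux}).
\]
We set $\mH(Z)=\bigoplus_n\mH_n(Z)$ and denote the vectors of finite particle number by $\mD(Z)$. The vacuum is $\Omega=1\in\mH_0(\one)$. The physical Hilbert space is $\bigoplus_c\mH(c)$, where $c$ runs through the classes of simple objects. Every sector contained in a product of the $X_\mu$ occurs in it.

We use the field bundle language of \cite{FGR,BM}. A morphism $t:Z'\to Z$ acts by $\Psi\mapsto\Psi\circ t$. A \emph{field of charge $Y$} is a family of linear maps $A$ from $\mD(Z)$ to $\mH(Y\otimes Z)$, one for each $Z$, with $A(\Psi\circ t)=(A\Psi)\circ(1_Y\otimes t)$. For $e:c'\to Y\otimes c$, the map $\Psi\mapsto(A\Psi)\circ e$ is an ordinary operator from the sector $c$ to the sector $c'$.

\subsection{Representation of the Covering Group}
A motion of distinct labelled points in $\CC$ which begins and ends on the real axis is a coloured braid. It defines a unitary between the tensor products of the labels, read from left to right. Our convention is that the counterclockwise exchange of two neighbours gives $\eps$. The rigid counterclockwise rotation by $\pi$ gives the half twist $\Delta$, which reverses the order of all factors.

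For generic $\ux$ let $\ell_{\ux}$ be the following motion from the real points $\kappa(\xi_l)$ to the points $z_l$, where $q_l$ is the sign of $\xi_l$:
\begin{equation}\label{path}
\text{first }\ \kappa(\xi_l)\,e^{iq_lt},\quad 0\le t\le\tfrac{\pi}{2};\qquad\text{then }\ ik_l+t\theta_l,\quad 0\le t\le1 .
\end{equation}
No collisions occur, because the points move first on different circles and then on different horizontal lines. Represent $\tL$ by a path $\Lambda_t$ from $1$ to $\Lambda$. Let $B(\tL,\ux):X_{\Lambda^{-1}\ux}\to X_{\ux}$ be the unitary of the braid which runs along $\ell_{\Lambda^{-1}\ux}$, then along $\Lambda_t\Lambda^{-1}\ux$, and then backwards along $\ell_{\ux}$.

For the spin we use a frame adapted to the boosts, in the spirit of \cite{M03,Pl}. Let $\varphi(\tL,z)$ be the angle, in the hyperbolic metric at $z$, from the vector field $\partial_\theta$ to its image under $\Lambda$. It is chosen continuously, with $\varphi(1,z)=0$. By construction
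\[
\varphi(\tL\tL',z)=\varphi(\tL,z)+\varphi(\tL',\Lambda^{-1}z),\qquad
B(\tL\tL',\ux)=B(\tL,\ux)B(\tL',\Lambda^{-1}\ux).
\]
Hence
\begin{equation}\label{U}
(U(a,\tL)\Psi)(\ux):=\prod_{l}e^{ia\cdot p(\xi_l)}e^{is_{\xi_l}\varphi(\tL,z_l)}\ B(\tL,\ux)\,\Psi(\Lambda^{-1}\ux)
\end{equation}
is a unitary representation. It is strongly continuous, since on a compact set of generic configurations $B(\tL,\cdot)=1$ for $\tL$ near the identity. It has positive energy, and the translation invariant vectors of the physical Hilbert space are the multiples of $\Omega$. As $\varphi(\tr(t),0)=t$, the species $\mu$ has spin $s_\mu$. Formula \eqref{U} is the representation of \cite{MS} on sections of a flat bundle over the space of distinct velocities, written in the trivialization given by the paths $\ell_{\ux}$.

\begin{lemma}\label{lemU}
With $s(\ux)=\sum_ls_{\xi_l}$ and $\Psi\in\mH(Z)$ we have
\begin{equation}\label{special}
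\begin{split}
(U(\Lambda_1(t))\Psi)(\ux)&=\Psi(\Lambda_1(-t)\ux),\\
(U(\tr(\pi))\Psi)(\ux)&=e^{i\pi s(\ux)}\Delta\,\Psi(-\ux),\\
U(\tr(2\pi))\Psi&=\Psi\circ\omega_Z .
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
The boosts $\Lambda_1(t)$ preserve $\partial_\theta$, so $\varphi=0$. Between its two circular stages, the corresponding braid is a closed motion in which each point stays on its own horizontal line. It is therefore trivial.

The rotation by $\pi$ reverses $\partial_\theta$, so $\varphi(\tr(\pi),z)=\pi$ for all $z$ by continuity. For $0\le\sigma\le1$ the maps $\chi_\sigma(u_1+iu_2)=(1-\sigma)u_1+\sigma\theta(u)+iu_2$ are odd homeomorphisms of $\CC$, and $r(t)$ acts on $z$ as $\chi_1e^{it}\chi_1^{-1}$. Thus $\chi_\sigma e^{it}\chi_\sigma^{-1}$, $0\le t\le\pi$, deforms this motion into the rigid rotation with fixed end points. Since $\ell_{-\ux}=-\ell_{\ux}$, the rigid rotation can be slid along $\ell$ to the real configuration, where it gives $\Delta$.

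Finally, \eqref{twist} and \eqref{spinstat} give $e^{2\pi is(\ux)}\Delta^2=\omega_{X_{\ux}}$. The last formula follows by naturality of $\omega$.
\end{proof}

\noindent\textbf{Reflections.} Let $j=\operatorname{diag}(-1,-1,1)$ be the reflection at the edge of $W_0$, and let $j'=r(\pi)j$. Put $\check\xi=-\bar\xi$, so that $p(\check\xi)=-j'p(\xi)$ and $\kappa(\check\xi)=-\kappa(\xi)$. Then
\begin{equation}
(\Theta\Psi)(\ux):=e^{-i\pi s(\ux)}\,\overline{\Psi(\check{\ux})}
\end{equation}
is an antiunitary map $\mH(Z)\to\mH(\bar Z)$ with $\Theta^2=1$. The path $\ell_{\check{\ux}}$ is the image of $\ell_{\ux}$ under the mirror $z\mapsto-\bar z$. Conjugation sends the unitary of a braid to that of its mirror image, and the mirror reverses the angles $\varphi$. Therefore $\Theta U(a,\tL)\Theta=U(j'a,j'\tL j')$, where conjugation by a reflection is lifted to the covering group. It follows that $J:=U(\tr(-\pi))\Theta$ satisfies
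\begin{equation}\label{J}
J^2=1,\qquad JU(a,\tL)J=U(ja,j\tL j).
\end{equation}

\section{Wedge-local Plektons}
\subsection{The Deformed Model}
Given $\xi$ and $\ux$, write $X_{\ux}=L\otimes L'$, where $L$ collects the particles with $\kappa<\kappa(\xi)$. There are two obvious unitaries $X_\xi\otimes X_{\ux}\to X_{\xi\cup\ux}$, namely
\begin{equation}
\iota^+_{\xi,\ux}:=\eps_{X_\xi,L}\otimes1_{L'},\qquad \iota^-_{\xi,\ux}:=\eps_{L,X_\xi}^{-1}\otimes1_{L'} .
\end{equation}
They bring the new point from the far left to its place, through the lower and the upper half plane respectively.

\begin{lemma}\label{lembraid}
For generic configurations and any object $L$,
\begin{gather}
\iota^+_{\xi,\eta\cup\ux}\,(1\otimes\iota^-_{\eta,\ux})=\iota^-_{\eta,\xi\cup\ux}\,(1\otimes\iota^+_{\xi,\ux})\,(\eps_{X_\xi,X_\eta}\otimes1),\label{b1}\\
\Delta^{-1}\,\iota^+_{-\xi,-\ux}\,(1\otimes\Delta)=\iota^-_{\xi,\ux},\label{b2}\\
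(\gamma_{\bar\mu}\otimes1_L)(1\otimes M_{\mu,L})(\eps_{\mu,\bar\mu}\otimes1_L)=\omega_\mu^{-1}(\gamma_\mu\otimes1_L)(1\otimes M_{\bar\mu,L}^{-1}).\label{b3}
\end{gather}
\end{lemma}
\begin{proof}
On both sides of \eqref{b1} the strand $\xi$ passes below every strand it meets, $\eta$ passes above every strand it meets, and the other strands do not cross each other. So the two braids agree.

Let $\sigma_1,\sigma_2$ be the elementary braidings of three tensor factors. In \eqref{b2} regard $X_\xi,L,L'$ as three cables. The half twists inside $L$ and $L'$ cancel by naturality, and what remains is $(\sigma_1\sigma_2\sigma_1)^{-1}\sigma_1\sigma_2=\sigma_1^{-1}$.

For \eqref{b3}, the braid relation gives $\sigma_2^2\sigma_1\sigma_2^2=(\sigma_2\sigma_1^2\sigma_2)\sigma_1$. The bracket is $M_{X_{\bar\mu}\otimes X_\mu,L}$, which is absorbed by $\gamma_{\bar\mu}\otimes1$ by naturality. Hence $(\gamma_{\bar\mu}\otimes1)\sigma_2^2\sigma_1=(\gamma_{\bar\mu}\otimes1)\sigma_1\sigma_2^{-2}$, and \eqref{gamma} finishes the proof.
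\end{proof}

A \emph{deformation function} is a continuous function $R(\xi,\eta)$ of modulus one which is invariant under the boosts $\Lambda_1$ and satisfies
\begin{equation}\label{R1}
R(\eta,\xi)=R(-\xi,-\eta)=\overline{R(\xi,\eta)},\qquad R(\bar\xi,\bar\eta)=R(\xi,\eta).
\end{equation}
In the rapidity $\theta$ of $\xi$ it must have a bounded continuous extension to $-\pi\le\operatorname{Im}\theta\le0$, analytic in the interior, with
\begin{equation}\label{R2}
R(\xi,\eta)\big|_{\theta\to\theta-i\pi}=\overline{R(\bar\xi,\eta)}.
\end{equation}
The simplest choice is $R=1$. Another is $\mathcal R(p_0(\xi)p_1(\eta)-p_1(\xi)p_0(\eta))$, where $\mathcal R$ is bounded and analytic in the upper half plane, continuous on its closure, and $\mathcal R(-x)=\overline{\mathcal R(x)}=\mathcal R(x)^{-1}$ for real $x$. These are the functions of \cite{L12,Pl}.

One may also take $R(\xi,\eta)=R^\pm(\theta_\eta-\theta_\xi)$, with $R^+$ for equal and $R^-$ for opposite signs $q$. Here $R^+$ is bounded and continuous for $0\le\operatorname{Im}\theta\le\pi$ and analytic inside, $R^-(\theta)=R^+(i\pi-\theta)$, and $R^\pm(-x)=\overline{R^\pm(x)}=R^\pm(x)^{-1}$ for real $x$. Thus all the pairs $R^+\neq R^-$ found in \cite{Pl} for $d=1+1$ are admissible in $d=2+1$.

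Put $T_+(\xi,\ux)=\prod_lR(\xi,\xi_l)$ and $T_-=\overline{T_+}$. For $h\in L^2(\Xi_\mu)$ and $h'\in L^2(\Xi_{\bar\mu})$ we define fields of charge $X_\mu$ by
\begin{equation}\label{ab}
\begin{split}
(a^*_{\mu,\pm}(h)\Psi)(\ux)&:=\sum_{\xi\in\ux\cap\Xi_\mu}h(\xi)\,T_\pm(\xi,\ux\setminus\xi)\ \iota^\pm_{\xi,\ux\setminus\xi}\big(1_\mu\otimes\Psi(\ux\setminus\xi)\big),\\
(b_{\mu,\pm}(h')\Psi)(\ux)&:=\int_{\Xi_{\bar\mu}}\!d\eta\ h'(\eta)\,\overline{T_\pm(\eta,\ux)}\ (\gamma_\mu\otimes1)\big(1_\mu\otimes(\iota^\pm_{\eta,\ux})^{-1}\Psi(\eta\cup\ux)\big).
\end{split}
\end{equation}
For $f\in\mathscr S(\RR^3)$ let $\hat f(p)=\int f(x)e^{ip\cdot x}dx$ and $f^\pm(\xi)=\hat f(\pm p(\xi))$. The wedge fields are
\begin{equation}\label{field}
\Phi_{\mu,\tW_0}(f):=a^*_{\mu,+}(f^+)+b_{\mu,+}(f^-),\qquad
\Phi_{\mu,\tL\tW_0}(f):=U(\tL)\,\Phi_{\mu,\tW_0}(f\circ\Lambda)\,U(\tL)^{-1}.
\end{equation}
The first field is covariant under $\Lambda_1(t)$, by \eqref{special} and the boost invariance of $\kappa$ and $R$. So the second depends only on the path $\tL\tW_0$. From \eqref{special}, \eqref{b2} and \eqref{R1} we obtain the field of the opposite wedge,
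\begin{equation}\label{opposite}
\Phi_{\mu,\tr(-\pi)\tW_0}(f)=e^{-i\pi s_\mu}a^*_{\mu,-}(f^+)+e^{i\pi s_\mu}b_{\mu,-}(f^-).
\end{equation}
From \eqref{special} and \eqref{twist} we obtain, for $\Psi\in\mD(Z)$,
\begin{equation}\label{winding}
\Phi_{\mu,\tr(2\pi N)\tW}(f)\Psi=\omega_\mu^N\,\big(\Phi_{\mu,\tW}(f)\Psi\big)\circ M_{\mu,Z}^N .
\end{equation}

We can now state the main result.

\begin{proposition}\label{main}
For every $\mC$, every set of charged species obeying \eqref{spinstat} and every deformation function $R$, the fields \eqref{field} have the following properties, where $\Psi\in\mD(Z)$.
\begin{enumerate}[i)]
\item They are temperate polarization-free generators: $\Phi_{\mu,\tW}(f)\Omega\in\mH_1(X_\mu)$, and on $\mH_n(Z)$ the norm of $\Phi_{\mu,\tW}(f)$ is at most $\sqrt{d_\mu(n+1)}\,(\|f^+\|+\|f^-\|)$. For $\Psi'\in\mD(X_\mu\otimes Z)$,
\[
\Phi_{\mu,\tW}(f)^*\Psi'=\big(\Phi_{\bar\mu,\tW}(\bar f)\Psi'\big)\circ(\gamma_{\bar\mu}^*\otimes1_Z).
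\]
\item They are covariant: $U(a,\tL)\Phi_{\mu,\tW}(f)U(a,\tL)^{-1}=\Phi_{\mu,\tL\tW}\big(f(\Lambda^{-1}(\cdot-a))\big)$.
\item Under the PCT operator they transform as
\[
\big(J\Phi_{\mu,\tW_0}(f)\Psi\big)\circ\eps_{\bar\mu,\bar Z}=e^{-i\pi s_\mu}\,\Phi_{\bar\mu,\tr(-\pi)\tW_0}(\bar f\circ j)\,J\Psi .
\]
\item If $\supp f-\supp g\subset\overline W$ and $N=N(\tW,\tW')$, then
\begin{equation}\label{exchange}
\Phi_{\mu,\tW}(f)\Phi_{\nu,\tW'}(g)\Psi=\big(\Phi_{\nu,\tW'}(g)\Phi_{\mu,\tW}(f)\Psi\big)\circ\eps^{(N)},
\end{equation}
where $\eps^{(N)}=(1_\nu\otimes M_{\mu,Z}^{-N})(\eps_{\mu,\nu}\otimes1_Z)M^N_{\mu,X_\nu\otimes Z}$.
\item For every $\tW$ and every non-empty open set $O$, the vectors
\[
\big(\Phi_{\mu_1,\tW}(f_1)\cdots\Phi_{\mu_n,\tW}(f_n)\Omega\big)\circ t,\qquad n\geq0,\quad\supp f_l\subset O,\quad t:Z\to X_{\mu_1}\otimes\dots\otimes X_{\mu_n},
\]
are total in $\mH(Z)$.
\end{enumerate}
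\end{proposition}

\begin{proof}
i) The bound follows from the Cauchy-Schwarz inequality, because $\|1_\mu\otimes v\|^2=d_\mu\|v\|^2$ and $v\mapsto(\gamma_\mu\otimes1)(1_\mu\otimes v)$ is isometric. Taking the partial trace over $X_\mu$ shows that the adjoint of $v\mapsto1_\mu\otimes v$ is $w\mapsto(\gamma_{\bar\mu}\otimes1)(1_{\bar\mu}\otimes w)(\gamma_{\bar\mu}^*\otimes1)$. Together with \eqref{gamma}, this identifies the adjoints of $a^*_{\mu,+}(h)$ and $b_{\mu,+}(h')$ with $b_{\bar\mu,+}(\bar h)$ and $a^*_{\bar\mu,+}(\bar h')$, each followed by composition with $\gamma_{\bar\mu}^*\otimes1$.

\smallskip
ii) Translation covariance is evident from \eqref{ab}, and Lorentz covariance holds by definition.

\smallskip
iii) The conjugate of $\iota^+_{\check\xi,\check{\ux}}$ inserts $\xi$ from the right through the lower half plane, so it equals $\iota^+_{\xi,\ux}\,\eps^{-1}_{X_\xi,X_{\ux}}$. By \eqref{R1} we have $\overline{T_+(\check\xi,\check{\ux})}=T_+(\xi,\ux)$. Put $g=\bar f\circ j'$, so that $g^\pm(\xi)=\overline{f^\pm(\check\xi)}$. Naturality of $\eps$ now gives
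\[
\begin{split}
\big(\Theta a^*_{\mu,+}(f^+)\Psi\big)\circ\eps_{\bar\mu,\bar Z}&=e^{-i\pi s_\mu}\,a^*_{\bar\mu,+}(g^+)\Theta\Psi,\\
\big(\Theta b_{\mu,+}(f^-)\Psi\big)\circ\eps_{\bar\mu,\bar Z}&=e^{i\pi s_\mu}\omega_\mu^{-1}\,b_{\bar\mu,+}(g^-)\Theta\Psi.
\end{split}
\]
In the second line we used, with $Y=X_{\ux}$,
\begin{equation}\label{curl}
(1_Y\otimes\gamma_\mu)(\eps_{\mu,Y}\otimes1_{\bar\mu})\,\eps_{\bar\mu,X_\mu\otimes Y}=\gamma_\mu\eps_{\bar\mu,\mu}\otimes1_Y=\omega_\mu^{-1}\gamma_{\bar\mu}\otimes1_Y .
\end{equation}
The two prefactors agree by \eqref{spinstat}. Adding the two lines and applying $U(\tr(-\pi))$ gives iii).

\smallskip
iv) Let first $N=0$. By covariance we may take $\tW=\tW_0$, so that the second field is given by \eqref{opposite}. Write
\[
[F,G]_\eps\Psi=FG\Psi-(GF\Psi)\circ(\eps_{\mu,\nu}\otimes1_Z)
\]
and insert \eqref{ab}. We call a term a \emph{contraction} if an annihilation operator removes the particle just created.

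All other terms cancel in pairs. Their scalar factors agree because $R(\xi,\eta)R(\eta,\xi)=1$. For two creation operators the morphisms agree by \eqref{b1}. For the pairs $(b_+,a^*_-)$, $(a^*_+,b_-)$ and $(b_+,b_-)$, we use \eqref{b1} to interchange the two maps $\iota^\pm$ or their inverses. The equalities that remain are, respectively,
\[
\begin{split}
(\gamma_\mu\otimes1_\nu)(1_\mu\otimes\eps_{\bar\mu,\nu}^{-1})&=(1_\nu\otimes\gamma_\mu)(\eps_{\mu,\nu}\otimes1_{\bar\mu}),\\
1_\mu\otimes\gamma_\nu&=(\gamma_\nu\otimes1_\mu)(1_\nu\otimes\eps_{\mu,\bar\nu})(\eps_{\mu,\nu}\otimes1_{\bar\nu}),\\
\gamma_\mu(1\otimes\gamma_\nu\otimes1)(1\otimes1\otimes\eps_{\bar\mu,\bar\nu})&=\gamma_\nu(1\otimes\gamma_\mu\otimes1)(\eps_{\mu,\nu}\otimes1\otimes1).
\end{split}
\]
The first two express naturality of $\eps$ with respect to $\gamma_\mu$ and $\gamma_\nu$. They show that both sides of the third equal $(\gamma_\mu\otimes\gamma_\nu)(1\otimes\eps^{-1}_{\bar\mu,\nu}\otimes1)$.

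Contractions occur only for $\nu=\bar\mu$. Fix $\ux$, let $L$ be the product of its charges below the level $\kappa$, and put
\[
G_\kappa=(\gamma_\mu\otimes1)\big(1_\mu\otimes M^{-1}_{\bar\mu,L}\otimes1\big)\big(1_\mu\otimes1_{\bar\mu}\otimes\Psi(\ux)\big).
\]
Since $(\iota^-)^{-1}\iota^+$ is the monodromy of the new particle with $L$, we find
\[
\begin{split}
\big([b_{\mu,+}(f^-),a^*_{\bar\mu,-}(g^+)]_\eps\Psi\big)(\ux)&=\int_{\Xi_{\bar\mu}}\!d\eta\ (f^-g^+)(\eta)\,\overline{T_+(\eta,\ux)}^{\,2}\,G_{\kappa(\eta)},\\
\big([a^*_{\mu,+}(f^+),b_{\bar\mu,-}(g^-)]_\eps\Psi\big)(\ux)&=-\omega_\mu^{-1}\int_{\Xi_\mu}\!d\xi\ (f^+g^-)(\xi)\,T_+(\xi,\ux)^2\,G_{\kappa(\xi)},
\end{split}
\]
where the second line uses \eqref{b3}. By \eqref{opposite} these lines enter with the factors $e^{-i\pi s_\mu}$ and $e^{i\pi s_\mu}=e^{-i\pi s_\mu}\omega_\mu$. Substitute $\eta=\bar\xi$ and use $\kappa(\bar\xi)=\kappa(\xi)$. With $F(x)=\int f(x+y)g(y)dy$, the difference of the two sides of \eqref{exchange} at $\ux$ becomes
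\begin{equation}\label{contour}
e^{-i\pi s_\mu}\int dk\ G_{q_\mu k}\int d\theta\ \Big[\hat F(-p(\bar\xi))\,\overline{T_+(\bar\xi,\ux)}^{\,2}-\hat F(p(\xi))\,T_+(\xi,\ux)^2\Big].
\end{equation}
All the braiding is contained in $G$, which does not depend on $\theta$. So the scalar contour shift of \cite{L03,GL} applies, as follows.

The Schwartz function $F$ is supported in $\overline{W_0}$, and by continuity we may assume $F\in C_c^\infty(W_0)$. For $x\in W_0$ and $0\le\tau\le\pi$,
\[
\operatorname{Im}\big(p(\theta-i\tau,k)\cdot x\big)=m_\mu\sqrt{1+k^2}\,\sin\tau\,(x_1\cosh\theta-x_0\sinh\theta)\ge0 .
\]
Integration by parts shows that $\hat F(p(\theta-i\tau,k))$ decreases rapidly in $\theta$, uniformly in $\tau$. We may therefore move the integral of the second term to $\RR-i\pi$. There it equals the first term, by \eqref{R2} and $p(\theta-i\pi,k)=-p(\bar\xi)$. Hence \eqref{contour} vanishes.

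For general $N$, write $\tW=\tr(2\pi N)\tW_1$ with $N(\tW_1,\tW')=0$. Apply \eqref{winding} on $\mD(X_\nu\otimes Z)$ on the left of \eqref{exchange}, and on $\mD(Z)$ on the right. The factors $\omega_\mu^N$ cancel and the monodromies give $\eps^{(N)}$.

\smallskip
v) Take $\tW=\tW_0$, and let $\Psi$ be any vector of $\mH(Z)$ orthogonal to the listed vectors. The scalar products are tempered distributions in $f_1,\dots,f_n$. By the spectrum condition they are boundary values of functions analytic in a tube, so they vanish for all test functions. Choose $f_l^-=0$ and $f_l^+\in C_c^\infty$, with $\kappa$ smaller on $\supp f_l^+$ than on $\supp f_{l+1}^+$. The corresponding vector has the wave function $\prod_lf_l^+(\xi_l)\prod_{l<l'}R(\xi_l,\xi_{l'})\,t$. These functions are total in $\mH_n(Z)$, so $\Psi=0$.
\end{proof}

For $N=0$ the exchange operator in \eqref{exchange} is the braiding $\eps_{\mu,\nu}$. On the vacuum sector it is $\eps_{\mu,\nu}M_{\mu,\nu}^N$, as in \cite{BM}. Expanding it in bases of fusion channels gives an exchange algebra on $\bigoplus_c\mH(c)$ whose coefficients are the braid matrices of $\mC$.

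If $\mC$ consists of the finite-dimensional $\mathbb Z$-graded Hilbert spaces, with braiding $e^{2\pi i\lambda nn'}$ between the degrees $n$ and $n'$, and $X_\mu$ has degree one, then $\eps^{(N)}=e^{\pm2\pi i\lambda(2N+1)}$. These are the commutation relations of \cite[Proposition 3.1]{Pl}, although the fields themselves differ from those of \cite{Pl}.

\subsection{Scattering States}
Two-particle scattering states are defined as in \cite{BBS,Pl}. Let $h\in C_c^\infty(\Xi_\mu)$ and $h'\in C_c^\infty(\Xi_\nu)$, with all rapidities in $\supp h$ larger than those in $\supp h'$. The fields depend only on the mass shell values of the test functions, so the Haag-Ruelle approximants are constant in time. The outgoing and incoming states for $\tW_0$ and $\tr(-\pi)\tW_0$ are thus $a^*_{\mu,+}(h)a^*_{\nu,-}(h')\Omega$ and $a^*_{\mu,-}(h)a^*_{\nu,+}(h')\Omega$. By \eqref{ab}, the scalar product of an outgoing with an incoming state has the kernel
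\begin{equation}
S(\xi,\eta)=R(\eta,\xi)^2\cdot\begin{cases}M_{\mu,\nu}^{-1},&\kappa(\xi)>\kappa(\eta),\\ 1,&\kappa(\xi)<\kappa(\eta).\end{cases}
\end{equation}
In the fusion channel $c$ the monodromy is $\omega_c/(\omega_\mu\omega_\nu)$. So even for $R=1$ the scattering depends in general on the channel.

\subsection{Self-conjugate Particles}\label{sec:real}
The signs $q_\mu$ do not exist if some particle is its own anti-particle. This case can be included at the price of a larger multi-particle space. We use the full Fock space, with creation from the left and from the right as in free probability.

\begin{proposition}
Allow species with $\bar\mu=\mu$ whose charge $X_\mu$ is real, so that \eqref{gamma} holds for them too. Then there are spaces $\mH(Z)$ with the same vacuum and one-particle parts as before, a positive energy representation $U$ with unique vacuum, an operator $J$ obeying \eqref{J}, and fields with the properties i)--v).
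\end{proposition}
\begin{proof}
Let $\mH_n(Z)$ consist of the square integrable functions on \emph{ordered} tuples, with values in $\Hom(Z,X_{\xi_1}\otimes\dots\otimes X_{\xi_n})$ and measure $d\xi_1\cdots d\xi_n$. Let $U_0$ be \eqref{U} without the factors $B$ and $e^{is\varphi}$. The unitary
\[
(Q\Psi)(\xi_1,\dots,\xi_n)=e^{i\pi s(\ux)}\Delta\,\Psi(\xi_n,\dots,\xi_1)
\]
commutes with $U_0$. Let $\Sigma$ be $0$ for $n=0$, the spin $s_\xi$ for $n=1$, and $\frac1\pi\arg Q$, with values in $[0,2)$, for $n\geq2$. Then $e^{i\pi\Sigma}=Q$. Put $U(a,\tL)=e^{i\Sigma\varphi(\tL,z_P)}U_0(a,\tL)$, where $z_P$ is the velocity of the total momentum. By the cocycle relation for $\varphi$ this is a representation. It satisfies \eqref{special} with $-\ux=(-\xi_n,\dots,-\xi_1)$.

Take $R=1$. Let $a_+^*$ and $b_+$ add and remove the first entry of a tuple, with $\iota^+=1$. Let $a_-^*$ and $b_-$ add and remove the last entry, with $\iota^-=\eps^{-1}_{X_{\ux},X_\xi}$. Then \eqref{b1} and \eqref{b2} hold, and the proofs of i), ii), iv) and v) carry over. Contractions now occur only for $n=0$, and v) needs no ordering of the supports.

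Finally let $(J_0\Psi)(\xi_1,\dots,\xi_n)=\overline{\Psi(\bar\xi_n,\dots,\bar\xi_1)}$. This map is antilinear with $J_0QJ_0=Q^{-1}$, so it commutes with $\Sigma$. Hence $J=U(\tr(-2\pi))J_0$ satisfies \eqref{J}. With $g=\bar f\circ j$, the identity \eqref{curl} for the reversed braiding gives
\[
\big(J_0\Phi_{\mu,\tW_0}(f)\Psi\big)\circ\eps^{-1}_{\bar Z,\bar\mu}=\big(a^*_{\bar\mu,-}(g^+)+\omega_\mu b_{\bar\mu,-}(g^-)\big)J_0\Psi .
\]
By \eqref{twist} and \eqref{opposite} this is iii).
\end{proof}

\section{No-Go Theorem for Regions Smaller than a Wedge}
\subsection{Bounded Fields}
We return to the model of Proposition \ref{main}. For each $\tW$ let $\tV$ be the path over $V=W'$ with $N(\tW,\tV)=0$. Let $\mF(\tW+a)$ be the set of all fields $A$, of any charge $Y$, which are bounded on each $\mH(Z)$ and satisfy
\begin{equation}\label{rel}
A\,\Phi_{\nu,\tV}(g)\Psi=\big(\Phi_{\nu,\tV}(g)A\Psi\big)\circ(\eps_{Y,\nu}\otimes1_Z)
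\end{equation}
for all $\nu$, $Z$, $\Psi\in\mD(Z)$ and $\supp g\subset V+a$. On the right the closure of the field is meant, and $A\Psi$ is required to lie in its domain. This is the largest choice of wedge algebra compatible with \eqref{exchange}.

\begin{lemma}
The vectors $A\Omega$, with $A\in\mF(\tW)$ of charge $Z$, are dense in $\mH(Z)$.
\end{lemma}
\begin{proof}
Relation \eqref{rel} extends to the domain of the closure. By multiplicativity and naturality of $\eps$, it is preserved under products of fields and under composition with morphisms of the charge.

Let $\Phi=\Phi_{\mu,\tW}(f)$ with $\supp f\subset W$. By i), the vectors of finite particle number are entire analytic for the symmetric operator $D=\left(\begin{smallmatrix}0&\Phi^*\\ \Phi&0\end{smallmatrix}\right)$ on $\mH(Z)\oplus\mH(X_\mu\otimes Z)$. So $D$ is essentially self-adjoint by Nelson's theorem. The lower left corner $A_t$ of $e^{itD}/(it)$ is a bounded field, given on $\mD(Z)$ by
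\[
A_t=\sum_{l\geq0}\frac{(-t^2)^l}{(2l+1)!}\,\Phi(\Phi^*\Phi)^l .
\]
Each term satisfies \eqref{rel} by i) and iv), and the series still converges after $\Phi_{\nu,\tV}(g)$ is applied. Thus $A_t\in\mF(\tW)$. As $t\to0$ we have $A_t\to\Phi$ on $\mD(Z)$. Taking these limits one factor at a time approximates every vector in v).
\end{proof}

\subsection{Intersections of Two Wedges}
The idea is to let a localized operator act on one additional, distant particle. We regard $h\in L^2(\Xi_\mu)$ as the vector $h\cdot1_\mu\in\mH_1(X_\mu)$. For $\tV=\tL\tW_0$ let
\[
C_{\tV}(h)=U(\tL)\,a^*_{\mu,+}(U(\tL)^{-1}h)\,U(\tL)^{-1}.
\]
This is the creation part of $\Phi_{\mu,\tV}(g)$ whenever $\Phi_{\mu,\tV}(g)\Omega=h$. It has the form of the first line of \eqref{ab}, with $T_+\iota^+$ replaced by
\begin{equation}\label{kernel}
c_{\tV}(\xi,\ux)=T_+(\Lambda^{-1}\xi,\Lambda^{-1}\ux)\ B(\tL,\xi\cup\ux)\ \iota^+_{\Lambda^{-1}\xi,\Lambda^{-1}\ux}\,\big(1\otimes B(\tL,\ux)^{-1}\big).
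\end{equation}

\begin{lemma}\label{spectator}
Let $W_1\neq W_2$ and $A\in\mF(\tW_1+a_1)\cap\mF(\tW_2+a_2)$, and let $\Psi_n$ be the $n$-particle component of $A\Omega$. Then for almost all $(\xi,\ux)$
\begin{equation}\label{spec}
c_{\tV_1}(\xi,\ux)\big(1\otimes\Psi_n(\ux)\big)=c_{\tV_2}(\xi,\ux)\big(1\otimes\Psi_n(\ux)\big).
\end{equation}
\end{lemma}
\begin{proof}
Fix $n$ and $\mu$, and let $Y$ be the charge of $A$. For $l=1,2$ define bounded operators on $L^2(\Xi_\mu)$ by
\[
K_lh=(Ah)_{n+1}-\big(C_{\tV_l}(h)\Psi_n\big)\circ\eps_{Y,\mu}.
\]
Let $\supp g\subset V_l+a_l$. By \eqref{rel} on $\Omega$, the vector $K_l\Phi_{\mu,\tV_l}(g)\Omega$ is the annihilation part of the field applied to $\Psi_{n+2}$ and composed with $\eps_{Y,\mu}$. Since $\Psi_{n+2}$ is square integrable,
\begin{equation}\label{HS}
K_l\,\Phi_{\mu,\tV_l}(g)\Omega=H_l\,g^-
\end{equation}
with a Hilbert-Schmidt operator $H_l$. We look for $h$ and $y\in\RR^3\setminus\{0\}$ such that
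\begin{equation}\label{limit}
K_lU(ty)h\to0\quad\text{as }t\to\infty,\qquad l=1,2 .
\end{equation}

Suppose $V_2=-V_1$, and take $y$ along the common edge. Translating $g$ by $ty$ preserves its support condition, and $e^{-itp\cdot y}g^-$ tends weakly to zero. So \eqref{HS} gives $K_lU(ty)h\to0$ for $h=\Phi_{\mu,\tV_l}(g)\Omega$. These vectors are dense, by the argument for v). Hence \eqref{limit} holds for all $h$.

Otherwise the two edges span a plane. Let $p$ be a point of the mass shell outside this plane. The set $V_l+\RR p$ is an open half space, bounded by the span of $p$ and the edge of $V_l$. The two boundary planes differ, so the half spaces have a common point $y$. Choose $\tau_l\neq0$ with $y+\tau_lp/p_0\in V_l$. Let $h$ be smooth and supported close to $p$. Write $h=\Phi_{\mu,\tV_l}(g)\Omega$ with $\hat g\in C_c^\infty$ supported close to $p$, so that $g^-=0$.

We use the standard estimate on wave packets \cite{Hepp,BBS}. Let $E(\mathbf p)=\sqrt{\mathbf p^2+m_\mu^2}$ and $\hat g_t=e^{i(p_0-E(\mathbf p))t}\hat g$. For any neighbourhood $\Gamma$ of the set of velocities $(1,\mathbf p/E(\mathbf p))$ occurring in $\supp\hat g$, there are test functions supported in $t\Gamma$ whose difference from $g_t$ tends to zero in $\mathscr S$ as $|t|\to\infty$. For small supports we can take $\Gamma$ compact with $y+\tau_l\Gamma\subset V_l$. Then $t(y+\tau_l\Gamma)\subset V_l+a_l$ for large $t$. The test function $g_{t\tau_l}(\cdot-ty)$ creates $U(ty)h$, and its Fourier transform vanishes on the lower mass shell. Applying \eqref{HS} to its approximants gives \eqref{limit}.

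In both cases we conclude that $(C_{\tV_1}-C_{\tV_2})(U(ty)h)\Psi_n\to0$. Let $D(\xi,\ux)$ be $h(\xi)$ times the difference of the two sides of \eqref{spec}. The vector just written has the wave function $\sum_{\xi\in\ux}e^{itp(\xi)\cdot y}D(\xi,\ux\setminus\xi)$. In its squared norm the diagonal terms add up to $\|D\|^2$. The other terms are integrals of $L^1$ functions against $e^{it(p(\xi)-p(\eta))\cdot y}$. They tend to zero by the Riemann-Lebesgue lemma, because a non-constant real analytic phase has an absolutely continuous distribution. Hence $D=0$. Countably many admissible $h$ suffice to cover almost all of the mass shell.
\end{proof}

Call a species $\nu$ \emph{transparent} if $M_{\mu,\nu}=1$ for all species $\mu$.

\begin{proposition}\label{nogo}
Let $R$ be any deformation function, let $W_1\neq W_2$, and let $A\in\mF(\tW_1+a_1)\cap\mF(\tW_2+a_2)$ have simple charge $Y$. Then $A\Omega$ contains only transparent particles. If no species is transparent, then $A=0$ for $Y\not\cong\one$, and $A$ is a multiple of the identity for $Y=\one$.
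\end{proposition}
\begin{proof}
By covariance we may assume $\tV_1=\tW_0$. Let $\tV_2=\tL\tW_0$. Fix $n\ge1$ and $\ux$ with $v=\Psi_n(\ux)\neq0$. After discarding a null set, $\ux$ and $\Lambda^{-1}\ux$ are generic and \eqref{spec} holds for almost all $\xi$. Let $\eta=(\theta_\eta+ik_\eta,\nu)$ be a particle of $\ux$, and write $X_{\ux}=L\otimes X_\nu\otimes L'$. Let $\mu$ be any species with $q_\mu=q_\nu=:q$.

We compare the jumps of the two kernels when $\xi\in\Xi_\mu$ crosses the half line
\[
k=k_\eta,\qquad q(\theta-\theta_\eta)<0
\]
at a point $\xi_0$, in the direction of increasing $\kappa$. Their scalar factors are continuous. Put
\[
\sigma_+=1_L\otimes\eps_{\mu,\nu}\otimes1_{L'},\qquad \sigma_-=1_L\otimes\eps_{\nu,\mu}^{-1}\otimes1_{L'}.
\]
The braid part $\iota^+$ of $c_{\tV_1}$ is multiplied from the left by $\sigma_+$. We claim that, for suitable $\xi_0$, the braid part of $c_{\tV_2}$ is multiplied by $\sigma_-$.

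If $V_2=-V_1$, this braid part is $\iota^-M^N_{\mu,X_{\ux}}$ for some $N$, by \eqref{opposite} and \eqref{winding}. The claim is then immediate.

Otherwise the coordinate $k$ of $\Lambda^{-1}\xi$ has the form $\alpha\cosh\theta+\beta\sinh\theta+\text{const}$ on the half line, with $(\alpha,\beta)\ne0$. So we can choose $\xi_0$ such that $\Lambda^{-1}(\xi_0\cup\ux)$ is generic. Near $\xi_0$, the only discontinuous ingredient of \eqref{kernel} is then the path $\ell_{\xi\cup\ux}$ in $B(\tL,\xi\cup\ux)$. Let $\xi_<$ and $\xi_>$ have the rapidity of $\xi_0$ and the levels $\kappa(\eta)\mp\delta$, with $\delta>0$ small. The jump is the braid that runs along $\ell_{\xi_<\cup\ux}$, moves $\xi_<$ straight to $\xi_>$, and returns along $\ell_{\xi_>\cup\ux}$.

During the circular stages of \eqref{path}, the points $\xi$ and $\eta$ stay in a small moving disc that contains no other point. During the horizontal stages they stay in a thin horizontal strip that contains no other point. The braid therefore involves only these two neighbours. It is determined by the total change of $\arg(z_\xi-z_\eta)$. The two circular stages contribute $q\pi/2$ and $-q\pi/2$. In between, $z_\xi-z_\eta$ goes from $-iq\delta$ to $iq\delta$ through the half plane $q\operatorname{Re}z<0$, which contributes $-\pi$. So the exchange is clockwise, and the claim follows.

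Now let $\xi\to\xi_0$ in \eqref{spec} from both sides. With $w=(\eps_{\mu,L}\otimes1)(1_\mu\otimes v)$ we get $\sigma_+w=\sigma_-w$, that is
\[
\big(1_L\otimes(M_{\mu,\nu}-1)\otimes1_{L'}\big)(\eps_{\mu,L}\otimes1)(1_\mu\otimes v)=0 .
\]
By Frobenius reciprocity, $v$ corresponds to a non-zero morphism $v':\bar L\otimes Y\otimes\bar L'\to X_\nu$. Naturality of $\eps$ turns the last equation into $(M_{\mu,\nu}-1)(1_\mu\otimes v')=0$. Since $X_\nu$ is simple, $v'v'^*$ is a positive number, and so $M_{\mu,\nu}=1$. Then \eqref{b3} with $L=X_\nu$ and \eqref{gamma} give $M_{\bar\mu,\nu}=1$ as well. Hence $\nu$ is transparent.

If there are no transparent species, then $A\Omega\in\mH_0(Y)=\Hom(Y,\one)$. This space is zero for $Y\not\cong\one$, and for $Y=\one$ we subtract a multiple of the identity. In either case we may assume $A\Omega=0$. By \eqref{rel}, $A$ then annihilates all the vectors in v) for the path $\tV_1$. Thus $A=0$.
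\end{proof}

In particular, without transparent species no non-trivial bounded operator, charged or neutral, is localized in a double cone, in a spacelike cone or in the overlap of two opposite wedges. The assumption cannot be dropped, since the trivial category with $s_\mu=0$ and $R=1$ gives the free charged scalar field.

\subsection{Application to Plaschke's Anyons}
The same method applies to the three-dimensional fields $\Phi_{\tW},\Phi^*_{\tW}$ of \cite{Pl}, with statistics parameter $\lambda$. Let $A$ be a bounded operator on their Fock space which changes the charge by $q_A$. In analogy with \eqref{rel}, we call it localized in $\tW+a$ if it commutes with $\Phi_{\tV}(g)$ and $\Phi^*_{\tV}(g)$, $\supp g\subset V+a$, up to the phases $e^{\pm2\pi i\lambda q_A}$.

\begin{proposition}\label{nogoab}
In the models of \cite{Pl} with $\lambda\neq0$ and any deformation function, an operator localized in two wedges with non-parallel edges is a multiple of the identity.
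\end{proposition}
\begin{proof}
The proof of Lemma \ref{spectator} applies unchanged. Consider the component of $A\Omega$ with $n$ particles and $n'$ anti-particles, where $n+n'\geq1$. By \cite[Section 3.2]{Pl}, the kernels $c_{\tV}$ for creating a particle and an anti-particle of momentum $p$ are $\overline{F_{\tV}G_V}$ and $F_{\tV}\overline{G_V}$. Here $G_V$ is a product of deformation functions and
\[
F_{\tV}=u^\lambda_{\tV}(p)^{n-n'}\prod_{l\le n}u^\lambda_{\tV}(p_l)\prod_{l>n}\overline{u^\lambda_{\tV}(p_l)} .
\]
Dividing the two instances of \eqref{spec} gives $(F_{\tV_1}/F_{\tV_2})^2=1$ for almost every $p$, at almost every point where this component is non-zero.

In the disc coordinate $\zeta=(p_1+ip_2)/(p_0+m)$ on the mass shell, the intertwiner of \cite{Pl} reads $u^\lambda_{\tW_0}=e^{-i\lambda\arg(1-\zeta^2)}$. By covariance $u^\lambda_{\tV}=e^{-i\lambda\arg K_V(\zeta)}$, where $K_V$ is the holomorphic vector field generating the boosts of $V$. Its zeros are the two lightlike directions orthogonal to the edge of $V$. For non-parallel edges $K_{V_1}/K_{V_2}$ is therefore not constant, and neither is its argument. So $(F_{\tV_1}/F_{\tV_2})^2$ is a non-constant real analytic function, and it equals $1$ only on a null set.

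Hence $A\Omega=c\,\Omega$, with $c=0$ unless $q_A=0$. The Reeh-Schlieder property for wedges gives $A=c$.
\end{proof}

\section{Conclusion and Open Questions}
Wedge-local polarization-free generators in $d=2+1$ exist for every unitary braided tensor category. So wedge locality, covariance, PCT symmetry and positivity of the energy put no restriction on the braiding. For charged particles the fields act on the plektonic Fock space itself. In these models the monodromy with one distant particle already rules out every better localized operator, unless some species is transparent.

Two questions remain open. For self-conjugate particles our Hilbert space contains $n!$ copies of the $n$-particle space of \cite{MS}, and we do not know whether this multiplicity can always be removed. We have also not constructed Plektons localized in spacelike cones. By \cite{BM}, massive particles of that kind with a non-real statistics phase must scatter into every angle, so their construction would require fields with vacuum polarization.

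\end{document}
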